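\documentclass[10pt]{amsart}
\usepackage{latexsym, amsmath, amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cd}{\,\cdot\,}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\ext}{{\R^n\backslash\K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Dirichlet-wave equations via $L^1_tL^2_x$ estimates]
{Global existence for quadratic Dirichlet-wave equations in high
dimensions via $L^1_tL^2_x$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

The aim of this paper is to give a short proof of the theorem of
Metcalfe and Sogge \cite{MS2} on small solutions of quasilinear wave
equations outside an obstacle in dimensions $n\ge4$. Let
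$\K\subset\R^n$ be a compact obstacle with smooth boundary. We assume
that $\K$ is nontrapping, which means that the generalized rays in a
bounded part of $\ext$ leave it in a uniformly bounded time. The
problem to be solved is
\begin{equation}\label{1.1}
\begin{cases}
\Box u=Q(du,d^2u),\quad (t,x)\in\R_+\times\ext,\\
u(0,\cd)=f,\quad \partial_tu(0,\cd)=g,\\
u(t,\cd)|_{\partial\K}=0,
\end{cases}
\end{equation}
where $u=(u^1,\dots,u^D)$ and
$(\Box u)^I=(\partial_t^2-c_I^2\Delta)u^I$, with speeds $c_I>0$.

Write $\partial_0=\partial_t$. The nonlinearity is
\begin{equation}\label{1.2}
Q^I(du,d^2u)=A^{I,jk}_{JK}\,\partial_ju^J\partial_ku^K
+B^{IJ,jk}_{K,l}\,\partial_lu^K\partial_j\partial_ku^J,
\end{equation}
summed over $0\le j,k,l\le n$ and $1\le J,K\le D$. Its coefficients
are real constants, and
\begin{equation}\label{1.3}
B^{IJ,jk}_{K,l}=B^{JI,jk}_{K,l}=B^{IJ,kj}_{K,l}.
\end{equation}
For small data the equation determines each $\partial_t^ku(0,\cd)$
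formally from $f$ and $g$. The data are said to satisfy the
compatibility conditions to infinite order if all of these functions
vanish on $\partial\K$; see \cite{KSS}. Smoothness is always
understood up to the boundary. We write $\la x\ra=(1+|x|^2)^{1/2}$
and $u'=(\partial_tu,\nabla_xu)$.

\begin{theorem}\label{theorem1.1}
Let $n\ge4$ and $N=n+7$, and let $\K$, $\Box$ and $Q$ be as above.
There is an $\varepsilon_0>0$ with the following property. If
$f,g\in C^\infty(\ext)$ satisfy the compatibility conditions to
infinite order and
\begin{equation}\label{1.4}
\sum_{|\alpha|\le N}\|\la x\ra^{|\alpha|}\partial_x^\alpha f\|_2
+\sum_{|\alpha|\le N-1}\|\la x\ra^{1+|\alpha|}\partial_x^\alpha g\|_2
\le\varepsilon\le\varepsilon_0,
\end{equation}
then \eqref{1.1} has a unique solution
$u\in C^\infty([0,\infty)\times\ext)$. Moreover,
\begin{equation}\label{1.5}
\sup_{t\ge0}\sum_{|\alpha|\le N-1}\|\partial^\alpha u'(t,\cd)\|_2
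+\int_0^\infty\sum_{|\alpha|\le1}\|\partial^\alpha u'(t,\cd)\|_\infty\,dt
\le C\varepsilon.
\end{equation}
\end{theorem}

Global existence outside nontrapping obstacles was obtained by
Shibata-Tsutsumi \cite{ST} for $n\ge6$. For $n\ge4$, Hayashi
\cite{Hayashi} treated the exterior of a ball, and Metcalfe
\cite{Metcalfe} treated semilinear equations. The general case is the
main result of \cite{MS2}. The proof there combines weighted
$L^2_tL^2_x$ estimates, as introduced by Keel-Smith-Sogge \cite{KSS2},
with the scaling vector field and estimates of Klainerman-Sideris
\cite{KS}. It propagates five bounds, three of which grow in time, and
it takes $N=101$ when $n=4$.

Metcalfe and Sogge \cite{MS3} later found a much simpler argument for
star-shaped obstacles. It rests on an $L^2_tL^2_x$ estimate for
perturbations of $\Box$, in which star-shapedness gives a boundary
term the right sign. In related problems, Katayama-Kubo \cite{KK}
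avoid the scaling field for $n=3$ by means of weighted pointwise
estimates, and Dafermos-Holzegel-Rodnianski-Taylor \cite{DHRT} couple
an estimate for the unperturbed equation to a top order multiplier
identity.

Our approach is to measure decay in $L^1_t$ rather than in $L^2_t$.
We commute the equation only with the translations and rotations,
$$Z=\{\partial_0,\dots,\partial_n\}\cup
\{\Omega_{jk}=x_j\partial_k-x_k\partial_j:\ 1\le j<k\le n\},$$
and we abbreviate $\|Z^{\le m}h\|=\sum_{|\alpha|\le m}\|Z^\alpha h\|$,
and likewise for $\partial^{\le m}$. Set
$$\Sigma_k=\{k\le|x|<k+1\},\qquad
\|h\|_X=\sum_{k=0}^\infty\|h\|_{L^2(\Sigma_k)},$$
so that $\|h\|_2\le\|h\|_X\le C\|\la x\ra h\|_2$. The proof turns on
two elementary inequalities,
\begin{align*}
\int_0^T\|\la x\ra^{-3/2}v'\|_2\,dt&\le C\int_0^T\|\Box v\|_X\,dt,\\
\|h_1h_2\|_X&\le C\|\la x\ra^{-3/2}Z^{\le \lfloor n/2\rfloor+1}h_1\|_2\|h_2\|_2,
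\end{align*}
the first for free waves with zero data. The first holds because
$3/2>1$, and the second because $3/2\le(n-1)/2$. Together they show
that a small bound on the energy makes $\|u''\|_\infty$ integrable in
time. The ordinary energy inequality then returns the bound on the
energy. Thus there is a single bootstrap assumption and no norm grows.
Nothing beyond the energy inequality is needed for the perturbed
operator.

The closest antecedents of our linear estimate are the boundary term
estimates of \cite{MS} and \cite[\S5]{MS2}, which are also $L^1$ in
time. Those in \cite{MS2} are proved, like ours, from the fundamental
solution. They are local in $x$, they lose derivatives, and they serve
to control errors caused by the scaling field. What is new here is a
global version without loss, and the observation that it suffices for
the whole argument.

Several other ideas are borrowed. Combining energy conservation with
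Huygens' principle on unit shells, and passing to the exterior domain
by cutoffs, go back to Smith-Sogge \cite{SS} and \cite{KSS2}. For the
tail in even dimensions see \cite{Metcalfe,ZZ}. Norms similar to $X$
appear in \cite{DMSZ}. The use of one more translation than rotation
follows \cite{KSS3,MS3}.

Apart from textbook facts we quote two results, both of which are also
quoted in \cite{MS2}. One is local existence (Theorem
\ref{theorem6.1}). The other is the classical decay of local energy.
After rescaling we may assume that $\K\subset\{|x|<1\}$. If $w$ is a
finite energy solution of $(\partial_t^2-\Delta)w=0$ in $\ext$, with
$w|_{\partial\K}=0$ and with Cauchy data vanishing for $|x|>3$, then
\begin{equation}\label{1.6}
\|w'(t,\cd)\|_{L^2(|x|<3)}\le C(1+t)^{-n/2}\|w'(0,\cd)\|_2.
\end{equation}
See Melrose \cite{Mel}, and also \cite{MRS,Ralston,Vainberg}, where
better rates can be found. The nontrapping hypothesis enters only
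through the integrability in $t$ of the right side of \eqref{1.6}.

The plan of the paper is as follows. Section 2 recalls the energy
inequality and elliptic regularity. The two inequalities above are
proved in \S3 and \S4. In \S5 we estimate solutions near the obstacle,
and in \S6 we prove Theorem \ref{theorem1.1}.

Norms are taken in $x$ at a fixed time, over the part of the indicated
set on which the function is defined. Constants $C$ may depend on $n$,
$\K$, $\Box$ and $Q$, but never on $T$ or on the size of a support. We
fix $\chi\in C^\infty(\R^n)$ with $\chi=0$ for $|x|\le1$ and $\chi=1$
for $|x|\ge2$. We use without comment that each $Z$ commutes with
$\Box$, and that $[Z,\partial_j]$ is a constant linear combination of
the $\partial_k$.

\section{Energy Type Estimates}

The material of this section is standard. Let
$$(\Box_\gamma v)^I=(\Box v)^I+\gamma^{IJ,jk}(t,x)\partial_j\partial_kv^J,
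\qquad \gamma^{IJ,jk}=\gamma^{JI,jk}=\gamma^{IJ,kj}.$$
The symmetry of $\gamma$ gives
\begin{equation}\label{2.1}
2\partial_tv\cdot\Box_\gamma v=\partial_te_0+\sum_{j=1}^n\partial_je_j
+O(|\gamma'||v'|^2),
\end{equation}
where, summing over $I$ and the other repeated indices,
\begin{align*}
e_0&=(\partial_tv^I)^2+c_I^2|\nabla_xv^I|^2
+2\gamma^{IJ,0k}\partial_tv^I\partial_kv^J
-\gamma^{IJ,jk}\partial_jv^I\partial_kv^J,\\
e_j&=-2c_I^2\partial_tv^I\partial_jv^I
+2\gamma^{IJ,jk}\partial_tv^I\partial_kv^J,\qquad 1\le j\le n.
\end{align*}
There are constants $\delta_1,\kappa>0$, depending only on $n$, $D$
and the speeds, such that
\begin{equation}\label{2.2}
|\gamma|\le\delta_1
\end{equation}
implies $e_0\approx|v'|^2$ and $|(e_1,\dots,e_n)|\le\kappa e_0$. If
$v$ vanishes on $\partial\K$, then so do $e_1,\dots,e_n$. Integrating
\eqref{2.1} therefore gives the energy inequality.

\begin{lemma}\label{lemma2.1}
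Assume \eqref{2.2}. If $v\in C^\infty([0,T]\times\ext)$ has bounded
support and vanishes on $\partial\K$, then for $0\le t\le T$,
\begin{equation}\label{2.3}
\|v'(t,\cd)\|_2\le C\|v'(0,\cd)\|_2
+C\int_0^t\Bigl(\|\Box_\gamma v\|_2+\|\gamma'\|_\infty\|v'\|_2\Bigr)\,ds.
\end{equation}
\end{lemma}

To a solution $u$ of \eqref{1.1} we associate the coefficients
\begin{equation}\label{2.4}
\gamma^{IJ,jk}=-B^{IJ,jk}_{K,l}\partial_lu^K,
\end{equation}
which are symmetric by \eqref{1.3}.

\begin{lemma}\label{lemma2.2}
Let $u$ and $\tilde u$ be smooth global solutions of \eqref{1.1} whose
data agree for $|x|\le\rho$. If the coefficients \eqref{2.4} of $u$
satisfy \eqref{2.2}, then $u=\tilde u$ on the set where
$0\le\kappa t\le\rho-1$ and $|x|\le\rho-\kappa t$.
\end{lemma}

\noindent{\em Proof of Lemma \ref{lemma2.2}:}
Let $v=u-\tilde u$. Subtracting the equations shows that
$|\Box_\gamma v|\le C_1|v'|$ on this compact set, with $C_1$ depending
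on the two solutions. Integrate \eqref{2.1} over the part of the set
below a given time. The flux through $|x|=\rho-\kappa t$ has the
favorable sign, so Gronwall's inequality gives $v'=0$, and hence
$v=0$. \qed

\medskip
Spatial derivatives are recovered from time derivatives as follows.

\begin{lemma}\label{lemma2.3}
If $u\in C^\infty([0,T]\times\ext)$ has bounded support and vanishes
on $\partial\K$, then for $m\ge1$,
\begin{align}
\|\partial^{\le m}u'\|_{L^2(|x|<2)}&\le
C\sum_{j\le m}\|\partial_t^ju'\|_{L^2(|x|<3)}
+C\|\partial^{\le m-1}\Box u\|_2,\label{2.5}\\
\|\partial^{\le m}u'\|_2&\le C\sum_{j\le m}\|\partial_t^ju'\|_2
+C\|\partial^{\le m-1}\Box u\|_2.\label{2.6}
\end{align}
\end{lemma}

\noindent{\em Proof of Lemma \ref{lemma2.3}:}
For $h$ vanishing on $\partial\K$ we have Poincar\'e's inequality
\begin{equation}\label{2.7}
\|h\|_{L^2(|x|<\rho)}\le C_\rho\|\nabla_xh\|_{L^2(|x|<\rho)},
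\qquad 2\le\rho<\infty.
\end{equation}
With elliptic regularity for the Dirichlet problem
\cite[Chapter 8]{GT}, it yields
$$\|\nabla_x^lh\|_{L^2(|x|<\rho_1)}\le
C\|\Delta h\|_{H^{l-2}(|x|<\rho_2)}+C\|\nabla_xh\|_{L^2(|x|<\rho_2)}$$
for $l\ge2$ and $2\le\rho_1<\rho_2\le3$. If $h$ has bounded support,
the same bound holds with $\rho_1=\rho_2=\infty$, as one sees by
applying Plancherel's theorem to $\chi h$. Take $h=\partial_t^ju^I$
with $j+l\le m+1$, and substitute
$$c_I^2\Delta h=\partial_t^{j+2}u^I-\partial_t^j(\Box u)^I.$$
This trades two spatial derivatives for two time derivatives. Both
estimates follow by induction on $l$, the cases $l\le1$ being trivial.
For \eqref{2.5}, one shrinks the ball slightly at each step. \qed

\section{$L^1_tL^2_x$ Estimates}

In this section we work in $\R^n$, $n\ge4$, with the scalar operator
$\Box=\partial_t^2-\Delta$. Other speeds are obtained by rescaling
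$t$. Let $S(t)h=R(t,\cd)*h$ be the solution of $\Box v=0$ with data
$(0,h)$. The kernel $R$ is homogeneous of degree $1-n$ and supported
in $|x|\le t$. Inside the cone,
\begin{equation}\label{3.1}
R(t,x)=a_n(t^2-|x|^2)^{-(n-1)/2},\qquad |x|<t,
\end{equation}
where $a_n$ is a constant, equal to zero for odd $n$; see
\cite[\S6.2]{H}.

The next lemma says that a wave starting from $\Sigma_k$ is felt near
the origin mainly at times close to $k$.

\begin{lemma}\label{lemma3.1}
If $h\in L^2(\R^n)$ vanishes outside $\Sigma_k$ and $v=S(t)h$, then
for $t\ge0$,
\begin{equation}\label{3.2}
\|\la x\ra^{-3/2}v'(t,\cd)\|_2+\|v(t,\cd)\|_{L^2(|x|<2)}
\le C\la t-k\ra^{-3/2}\|h\|_2.
\end{equation}
\end{lemma}

\noindent{\em Proof of Lemma \ref{lemma3.1}:}
Let $d=|t-k|$. Conservation of energy gives
$\|v'(t,\cd)\|_2=\|h\|_2$. Together with Hardy's inequality, this
proves \eqref{3.2} when $d\le4$. When $d>4$, it bounds the
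contribution of the region $|x|\ge d/2$ by $Cd^{-3/2}\|h\|_2$.

It remains to consider $d>4$ and $|x|<d/2$, a region that contains
$|x|<2$. Let $y\in\Sigma_k$. If $t=k-d$, then $|x-y|>t$, and so
$v(t,x)=0$. If $t=k+d$, then $t-|x-y|\ge d/2-1\ge d/4$. Hence
$t^2-|x-y|^2\ge td/4$, and \eqref{3.1} gives
$$|R(t,x-y)|+d\,|R'(t,x-y)|\le C(td)^{-(n-1)/2}.$$
Since $\|h\|_1\le|\Sigma_k|^{1/2}\|h\|_2\le Ct^{(n-1)/2}\|h\|_2$, we
conclude that
$$|v(t,x)|+d\,|v'(t,x)|\le Cd^{-(n-1)/2}\|h\|_2,\qquad |x|<d/2.$$
As $n\ge4$, this bounds the second term of \eqref{3.2}. Also
$\|\la x\ra^{-3/2}\|_{L^2(|x|<d/2)}\le Cd^{(n-3)/2}$, so the
contribution to the first term is at most $Cd^{-2}\|h\|_2$. \qed

\medskip
For a function $v$ on $[0,T]\times\R^n$ or on $[0,T]\times\ext$, set
$$\N(v)=\|v(0,\cd)\|_2+\|\la x\ra v'(0,\cd)\|_2
+\int_0^T\|\Box v\|_X\,dt.$$

\begin{proposition}\label{prop3.2}
If $v\in C^\infty([0,T]\times\R^n)$ has bounded support, then
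\begin{equation}\label{3.3}
\int_0^T\Bigl(\|\la x\ra^{-3/2}v'\|_2+\|v\|_{L^2(|x|<2)}\Bigr)\,dt
\le C\N(v).
\end{equation}
\end{proposition}

\noindent{\em Proof of Proposition \ref{prop3.2}:}
Split $h$ into its restrictions to the $\Sigma_k$, integrate
\eqref{3.2} in $t$, and sum over $k$. This gives
\begin{equation}\label{3.4}
\int_0^\infty\Bigl(\|\la x\ra^{-3/2}(S(t)h)'\|_2
+\|S(t)h\|_{L^2(|x|<2)}\Bigr)\,dt\le C\|h\|_X.
\end{equation}
If $(v_0,v_1)$ are the data of $v$, then
$$v=\partial_tS(t)v_0+S(t)v_1+\int_0^tS(t-s)\Box v(s,\cd)\,ds.$$
The last two terms obey \eqref{3.3}, by \eqref{3.4} and Minkowski's
inequality. The first term, $w=\partial_tS(t)v_0$, satisfies
$$\nabla_xw=\partial_tS(t)\nabla_xv_0,\qquad
\partial_tw=\sum_{j=1}^n\partial_jS(t)\partial_jv_0.$$
Thus \eqref{3.4} bounds the contribution of $w'$ by
$C\|\nabla_xv_0\|_X\le C\N(v)$.

We must still estimate $w$ itself for $|x|<2$. When $t\le1$ we use
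$\|w\|_2\le\|v_0\|_2$. When $t\ge1$ we use Euler's identity for the
homogeneous kernel $R$, which reads
$$t\,w=S(t)\bigl(v_0+x\cdot\nabla_xv_0\bigr)
-\sum_{j=1}^nx_jS(t)\partial_jv_0.$$
Since $\int_1^\infty t^{-1}\la t-k\ra^{-3/2}\,dt\le C(1+k)^{-1}$,
Lemma \ref{lemma3.1} gives
$$\int_1^\infty\|S(t)h\|_{L^2(|x|<2)}\,\frac{dt}t
\le C\sum_k\frac{\|h\|_{L^2(\Sigma_k)}}{1+k}\le C\|h\|_2.$$
Therefore $\int_1^\infty\|w\|_{L^2(|x|<2)}\,dt\le
C\|v_0\|_2+C\|\la x\ra\nabla_xv_0\|_2\le C\N(v)$. \qed

\section{Sobolev-type Estimates}

The following is a consequence of Klainerman's weighted Sobolev
inequality \cite{K}, whose proof we include. Set
$\sigma=\lfloor n/2\rfloor+1$.

\begin{lemma}\label{lemma4.1}
If $n\ge4$ and $h_1,h_2\in C^\infty(\ext)$, then
\begin{align}
\|h_1\|_\infty&\le C\|\la x\ra^{-3/2}Z^{\le\sigma}h_1\|_2,\label{4.1}\\
\|h_1h_2\|_X&\le C\|\la x\ra^{-3/2}Z^{\le\sigma}h_1\|_2\,\|h_2\|_2.
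\label{4.2}
\end{align}
\end{lemma}

\noindent{\em Proof of Lemma \ref{lemma4.1}:}
For $k\ge1$, apply Sobolev's inequality on $[k,k+1]\times S^{n-1}$,
with the fields $\partial_r$ and $\Omega_{jl}$. Since
$dx=r^{n-1}\,dr\,d\omega$ and $(n-1)/2\ge3/2$, we obtain
$$\|h_1\|_{L^\infty(\Sigma_k)}
\le C(1+k)^{-(n-1)/2}\|Z^{\le\sigma}h_1\|_{L^2(\Sigma_k)}
\le C\|\la x\ra^{-3/2}Z^{\le\sigma}h_1\|_{L^2(\Sigma_k)}.$$
For $k=0$ the same bound is Sobolev's inequality on
$\{|x|<1\}\backslash\K$. This proves \eqref{4.1}. To get \eqref{4.2},
multiply by $\|h_2\|_{L^2(\Sigma_k)}$, sum over $k$, and apply the
Schwarz inequality. \qed

\section{Boundary Term Estimates}

Here we combine Proposition \ref{prop3.2} with local energy decay.

\begin{proposition}\label{prop5.1}
If $v\in C^\infty([0,T]\times\ext)$ has bounded support and vanishes
on $\partial\K$, then
\begin{equation}\label{5.1}
\int_0^T\|v'\|_{L^2(|x|<3)}\,dt\le C\N(v).
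\end{equation}
\end{proposition}

\noindent{\em Proof of Proposition \ref{prop5.1}:}
We may take $v$ scalar and $\Box=\partial_t^2-\Delta$. Let $\tilde v$
solve $\Box\tilde v=\chi\Box v$ in $\R^n$, with the same Cauchy data
as $\chi v$. Then $\N(\tilde v)\le C\N(v)$, and \eqref{3.3} gives
$$\int_0^T\Bigl(\|(\chi\tilde v)'\|_{L^2(|x|<3)}
+\|[\Box,\chi]\tilde v\|_2\Bigr)\,dt\le C\N(v).$$
The function $w=v-\chi\tilde v$ vanishes on $\partial\K$ and solves
$$\Box w=(1-\chi^2)\Box v-[\Box,\chi]\tilde v,$$
with the same data as $(1-\chi^2)v$. The forcing term and the data
vanish for $|x|>2$. By Duhamel's principle and \eqref{1.6}, which is
integrable in $t$,
$$\int_0^T\|w'\|_{L^2(|x|<3)}\,dt\le
C\|w'(0,\cd)\|_2+C\int_0^T\|\Box w\|_2\,dt\le C\N(v).$$
Adding the bounds for $w$ and $\chi\tilde v$ proves \eqref{5.1}. \qed

\medskip
Since $Z^\alpha u$ need not vanish on $\partial\K$, we shall work with
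$\chi Z^\alpha u$. The commutator $[\Box_\gamma,\chi]$ is a first
order operator supported in $|x|\le2$, where the coefficients of $Z$
are bounded. Thus, if \eqref{2.2} holds and $u$ vanishes on
$\partial\K$, then \eqref{2.7} gives
\begin{equation}\label{5.2}
\|[\Box_\gamma,\chi]Z^\alpha u\|_X
\le C\|\partial^{\le|\alpha|}u'\|_{L^2(|x|<2)}.
\end{equation}
This includes the case $\gamma=0$.

\section{Proof of Theorem \ref{theorem1.1}}

We use local existence in the following form.

\begin{theorem}\label{theorem6.1}
There is a $\delta_0>0$ such that the following holds. Let
$f,g\in C^\infty(\ext)$ have bounded support and satisfy
$|\nabla_xf|+|g|<\delta_0$, together with the compatibility conditions
to infinite order. Then \eqref{1.1} has a smooth solution on
$[0,T_*)\times\ext$ for some $0<T_*\le\infty$, with bounded support in
each strip $0\le t\le T<T_*$. Either $T_*=\infty$ or
$\sup(|u'|+|u''|)\ge\delta_0$.
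\end{theorem}

This is the standard local theory; see
\cite[Theorem 9.4 and Lemma 9.6]{KSS}. It is written there for
diagonal systems with one speed. Its proof is the usual iteration with
energy estimates and elliptic regularity, and it applies to systems
satisfying \eqref{1.3}, as recorded in \cite{KSS3} and, for general
$n$, in \cite[\S6]{MS2}.

Until the last step of the proof we assume that $f$ and $g$ have
bounded support, and we let $u$ be the local solution. Put
$M=N-2=n+5$ and
\begin{align*}
E(t)&=\|Z^{\le M}u'\|_2+\|\partial^{\le M+1}u'\|_2,\\
W(t)&=\|\la x\ra^{-3/2}Z^{\le M-1}u'\|_2
+\|\partial^{\le M}u'\|_{L^2(|x|<2)}.
\end{align*}
These are finite and continuous on $[0,T_*)$, and $W\le E$. We chose
$M$ so that
\begin{equation}\label{6.1}
\lfloor(M+2)/2\rfloor+\sigma=M-1.
\end{equation}
Let $\gamma$ be given by \eqref{2.4}. We first estimate the nonlinear
terms and the data.

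\begin{lemma}\label{lemma6.2}
We have
\begin{align}
\|u'\|_\infty+\|u''\|_\infty+\|\gamma'\|_\infty&\le CW,\label{6.2}\\
\|Z^{\le M-1}\Box u\|_X+\|\partial^{\le M}\Box u\|_X&\le CWE,\label{6.3}\\
\sum_{|\alpha|\le M}\|\Box_\gamma Z^\alpha u\|_2
+\sum_{j\le M+1}\|\Box_\gamma\partial_t^ju\|_2&\le CWE.\label{6.4}
\end{align}
\end{lemma}

\noindent{\em Proof of Lemma \ref{lemma6.2}:}
The first bound follows from \eqref{4.1}. By Leibniz' rule, each
function on the left of \eqref{6.3} or \eqref{6.4} is a linear
combination of products of components of $Z^\beta u'$ and $Z^\mu u'$.
In these products $|\beta|+|\mu|\le M+2$, and each factor is one of
the functions whose norm occurs in $E$. Indeed, the only terms that
could fail to be of this form are
$\gamma\,\partial^2Z^\alpha u$ and $\gamma\,\partial^2\partial_t^ju$
in \eqref{6.4}, and these cancel by the definition of $\gamma$. If
$|\beta|\le|\mu|$, then $|\beta|+\sigma\le M-1$ by \eqref{6.1}. So
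\eqref{4.2} bounds the $X$ norm of the product, and hence its $L^2$
norm, by $CWE$. \qed

\begin{lemma}\label{lemma6.3}
If \eqref{1.4} holds with $\varepsilon$ small, then at $t=0$,
\begin{equation}\label{6.5}
\|Z^{\le M}u\|_2+\|\la x\ra Z^{\le M+1}u'\|_2\le C\varepsilon.
\end{equation}
\end{lemma}

\noindent{\em Proof of Lemma \ref{lemma6.3}:}
Since $\|f\|_2\le\varepsilon$ and the coefficients of $Z$ are linear
in $x$, it suffices to show that
\begin{equation}\label{6.6}
\|\la x\ra^{1+|\alpha|}\partial^\alpha u'(0,\cd)\|_2\le C\varepsilon,
\qquad|\alpha|\le M+1.
\end{equation}
For spatial derivatives this follows from \eqref{1.4}. By Sobolev's
inequality we then have
$\|\la x\ra^{1+|\beta|}\partial_x^\beta u'(0,\cd)\|_\infty\le
C\varepsilon$ for $|\beta|+\sigma\le M+1$. In particular $u'$ is small
near $t=0$. There we may solve the equation for $\partial_t^2u$ and
write
$$\partial_tu'=a(u')\nabla_xu'+b(u')(u',u'),$$
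with $a$ and $b$ smooth near the origin. By induction on $|\alpha|$,
it follows that $\partial^\alpha u'$ is a finite sum of terms
$c(u')\prod_i\partial_x^{\beta_i}u'$, where $c$ is smooth near the
origin and
$$\sum_i|\beta_i|\le|\alpha|,\qquad
\sum_i(1+|\beta_i|)\ge1+|\alpha|.$$
Attach the weight $\la x\ra^{1+|\beta_i|}$ to the $i$-th factor.
Estimate a factor of highest order in $L^2$. The others have
$|\beta_i|\le(M+1)/2$, so by \eqref{6.1} they can be estimated in
$L^\infty$. This gives \eqref{6.6}. \qed

\medskip
We now set up the continuity argument. Fix $T<T_*$ and assume that
\begin{equation}\label{6.7}
E(t)\le\delta,\qquad0\le t\le T.
\end{equation}
Here $\delta$ is a small constant. By \eqref{6.2}, we may choose it so
that \eqref{2.2} holds and $|u'|+|u''|\le\delta_0/2$. We claim that if
$\delta$ is small enough, then
\begin{enumerate}
\item[$(i.)$] $\int_0^TW\,dt\le C_0\varepsilon$,
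\item[$(ii.)$] $E(t)\le C_0\varepsilon$ for $0\le t\le T$,
\end{enumerate}
with $C_0$ independent of $T$, $\varepsilon$ and the support of the
data.

\medskip
\noindent{\em Proof of $(i.)$:}
Write $P=\varepsilon+\int_0^TWE\,dt$. For $j\le M$, the function
$\partial_t^ju$ vanishes on $\partial\K$, and
$\N(\partial_t^ju)\le CP$ by \eqref{6.3} and \eqref{6.5}. Apply
Proposition \ref{prop5.1} to these functions, and then use \eqref{2.5}
and \eqref{6.3}. This gives
\begin{equation}\label{6.8}
\int_0^T\|\partial^{\le M}u'\|_{L^2(|x|<2)}\,dt\le CP.
\end{equation}
Next, for $|\alpha|\le M-1$, regard $\chi Z^\alpha u$ as a function on
$[0,T]\times\R^n$. It satisfies
$$\Box(\chi Z^\alpha u)=\chi Z^\alpha\Box u+[\Box,\chi]Z^\alpha u.$$
So $\N(\chi Z^\alpha u)\le CP$ by \eqref{6.3}, \eqref{6.5},
\eqref{5.2} and \eqref{6.8}. Proposition \ref{prop3.2} now yields
$$\int_0^T\|\la x\ra^{-3/2}Z^{\le M-1}u'\|_{L^2(|x|>2)}\,dt\le CP.$$
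The region $|x|<2$ is covered by \eqref{6.8}. Altogether,
$$\int_0^TW\,dt\le CP\le C\varepsilon+C\delta\int_0^TW\,dt,$$
and the last term can be absorbed if $\delta$ is small.

\medskip
\noindent{\em Proof of $(ii.)$:}
Let $v$ be any one of the functions
$$\partial_t^ju\quad(j\le M+1),\qquad
\chi Z^\alpha u\quad(|\alpha|\le M).$$
Each vanishes on $\partial\K$. Each satisfies $\|v'\|_2\le CE$, where
\eqref{2.7} is used when the derivative falls on $\chi$. By
\eqref{6.4} and \eqref{5.2}, we have
$\|\Box_\gamma v\|_2\le CWE+CW$. Thus \eqref{2.3}, \eqref{6.2},
\eqref{6.5} and $(i.)$ give
$$\|v'(t,\cd)\|_2\le C\varepsilon+C\int_0^T(WE+W)\,ds\le C\varepsilon.$$
The bounds for the $\partial_t^ju$, together with \eqref{2.6} and
\eqref{6.3}, imply
$$\|\partial^{\le M+1}u'\|_2\le C\varepsilon+CWE
\le C\varepsilon+C\delta E.$$
This also controls $Z^{\le M}u'$ for $|x|<2$, while for $|x|>2$ we use
the bounds for the $\chi Z^\alpha u$. Hence
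$E\le C\varepsilon+C\delta E$, which proves $(ii.)$ if $\delta$ is
small.

\medskip
\noindent{\em End of the proof of Theorem \ref{theorem1.1}:}
Fix such a $\delta$. By \eqref{6.5}, we may take $\varepsilon$ so
small that $E(0)<\delta$ and $C_0\varepsilon<\delta$. Then $(ii.)$
shows that the continuous function $E$ never reaches the value
$\delta$. So \eqref{6.7} holds for every $T<T_*$, and $T_*=\infty$ by
Theorem \ref{theorem6.1}. The bound \eqref{1.5} follows from $(i.)$,
$(ii.)$ and \eqref{6.2}.

Finally, we remove the assumption on the supports. Given data as in
the theorem and $\rho\ge1$, multiply $f$ and $g$ by $1-\chi(x/\rho)$.
The new data are unchanged for $|x|\le\rho$, so they are still
compatible. They satisfy \eqref{1.4} with $C\varepsilon$ in place of
$\varepsilon$, uniformly in $\rho$. If $\varepsilon_0$ is small, they
therefore give rise to global smooth solutions $u_\rho$, which obey
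\eqref{2.2} and \eqref{1.5} uniformly. By Lemma \ref{lemma2.2}, on any
bounded subset of $[0,\infty)\times\ext$ the function $u_\rho$ is
independent of $\rho$ once $\rho$ is large. The limit $u$ is thus a
global smooth solution of \eqref{1.1}. It satisfies \eqref{2.2}, and
it satisfies \eqref{1.5} by Fatou's lemma. Applying Lemma
\ref{lemma2.2} with $\rho\to\infty$ shows that every smooth solution
with the same data equals $u$. \qed

\end{document}
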